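\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\setenumerate{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\title{A Characterization of Elimination by Aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for choice probabilities on a finite set to be generated by the elimination by aspects model of \citet{T72a,T72b}. One axiom characterizes the model on every collection of menus that is closed under subsets. Under two observable conditions, which hold generically with four or more alternatives, we recover the aspect weights in closed form and obtain an explicit test. The model has no axiomatization that involves only a bounded number of alternatives. Testing it takes polynomial time with complete data, is NP-complete with binary choices, and is $\exists\R$-complete with arbitrary pairs and triples.
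\end{abstract}

\section{Introduction}

Elimination by aspects (EBA) is a classical model of stochastic choice \citep{T72a,T72b}. A decision maker (DM) views each alternative as a collection of aspects. She draws an aspect with probability proportional to its weight, discards the alternatives that lack it, and repeats until one alternative is left. The model contains the rule of \citet{L59} and the binary model of \citet{R61}. It also answers the criticism of Luce's rule by \citet{D60}, because alternatives that share aspects compete more closely with each other. The analyst, however, rarely observes the aspects. She needs to know which choice probabilities are consistent with \emph{some} system of aspects, and what those probabilities reveal about it.

Several necessary conditions have been known since the 1970s. EBA is a random utility model and satisfies moderate stochastic transitivity \citep{T72b}. It also satisfies the multiplicative inequality of \citet{ST76}. These conditions are not sufficient, even with three alternatives (Example~\ref{ex:three}). Random utility itself was characterized by \citet{F78} and \citet{MR90}. To our knowledge, the corresponding problem for EBA has remained open.

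This paper solves that problem for finite sets of alternatives, with no restriction on the aspects. Our first characterization is an axiom in the style of \citet{MR90}. It applies to every data set in which the submenus of observed menus are also observed. Our second characterization is explicit, in the style of \citet{F78}. It rests on an identity: the probability of choosing an alternative is its share of the total weight of the aspects in the menu, where shares are marginal contributions averaged with the polynomials of \citet{BM60}. The identity can be solved one menu at a time, so the $2^n-2$ unknown weights on $n$ alternatives reduce to one number per alternative. For generic weights and $n\ge4$, menus with at most four alternatives reveal these numbers. Each aspect weight is then an explicit rational function of the data.

We also show that these results cannot be simplified in two natural ways. First, no set of axioms on a bounded number of alternatives characterizes EBA, even within the class of random utility models. Second, the restrictions on the domain matter. With binary choices only, testing the model is NP-complete. With an arbitrary list of pairs and triples, it is as hard as solving general systems of polynomial equations over the reals.

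The work nearest to ours is \citet{B03} and \citet{PC13}. \citet{B03} propose a linear version of EBA for estimation, and the observation that the model is linear in the weights, given the probabilities, is not ours. They prove that there are four free parameters when $n=3$ and conjecture that there are $2^n-n-1$ in general. \citet{PC13} correct this count. Their formula gives $2^n-3$ for $n\geq4$, and Theorem~\ref{thm:generic} agrees with it. These papers address estimation and the number of parameters. We determine which data sets the model can generate and give a formula for the weights.

Other models of similarity do have behavioral foundations. \citet{GNP14} characterize attribute rules on rich domains, \citet{KT22} characterize nested logit, and \citet{HN24} characterize moderate utility, which contains binary EBA. None of these results characterizes EBA. \citet{KJ15} derive EBA from random utilities attached to the aspects. Our identity uses the random-order values of \citet{W88}, whose connection to stochastic choice was developed by \citet{M92}.

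Section~\ref{sec:model} presents the model, and Section~\ref{sec:char} gives the two characterizations. Section~\ref{sec:id} studies identification. Section~\ref{sec:limits} establishes the limits of testing, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} contains the proofs.

\section{Model}\label{sec:model}

Let $X$ be a set of $n\ge3$ alternatives, and let $\A$ be a collection of nonempty subsets of $X$, called menus. A \emph{data set} $\rho$ assigns to each $A\in\A$ a probability distribution $\rho(\cdot,A)$ on $A$. We put $\rho(x,A)=0$ for $x\notin A$. The data set is \emph{closed} if $\A$ contains every nonempty subset of each of its members. It is \emph{complete} if $\A=2^X\setminus\{\emptyset\}$.

Aspects held by the same alternatives can be merged, and aspects held by all alternatives or by none play no role. We therefore identify an aspect with the set of alternatives that have it. Let $\C$ be the collection of nonempty proper subsets of $X$. An aspect $C$ \emph{splits} a menu $A$ if $\emptyset\ne A\cap C\ne A$. Given weights $u\in\R^\C$, let
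\[
T_A(u)=\sum_{C\text{ splits }A}u(C).
\]

\begin{definition}[Elimination by Aspects]\label{def:eba}
For $u\in\R^\C_+$, define $\rho^u$ by recursion on $|A|$. If $T_A(u)=0$, then $\rho^u(\cdot,A)$ is uniform on $A$. Otherwise,
\begin{equation}\label{eq:eba}
\rho^u(x,A)=\frac1{T_A(u)}\sum_{C\text{ splits }A}u(C)\,\rho^u(x,A\cap C).
\end{equation}
The weights $u$ are an \emph{EBA representation} of $\rho$ if $\rho(\cdot,A)=\rho^u(\cdot,A)$ for all $A\in\A$.
\end{definition}

The uniform case covers singletons and menus whose members have identical aspects. Luce's rule is the case in which only singletons have positive weight.

The \emph{value} of $x$ is $v_x=\sum_{C\ni x}u(C)$. Write $u(x\setminus y)$ for the total weight of the aspects that contain $x$ and not $y$. On pairs, \eqref{eq:eba} is Restle's formula $\rho^u(x,\{x,y\})=u(x\setminus y)/[u(x\setminus y)+u(y\setminus x)]$. Hence
\begin{equation}\label{eq:pair}
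v_x-v_y=T_{\{x,y\}}(u)\,\big[2\rho^u(x,\{x,y\})-1\big].
\end{equation}

\section{Characterization of EBA}\label{sec:char}

\subsection*{An Axiom for Closed Data Sets}

With closed data, we observe what the DM would do after one round of elimination. For an aspect $C$, let $\rho_C(\cdot,A)=\rho(\cdot,A\cap C)$ if $A\cap C\neq\emptyset$, and let $\rho_C(\cdot,A)=\rho(\cdot,A)$ otherwise. The two data sets $\rho_C$ and $\rho$ agree on every menu that $C$ does not split. Multiplying \eqref{eq:eba} by $T_A(u)$ and using induction on $|A|$ gives the following.

\begin{lemma}\label{lem:linear}
Let $\rho$ be closed. Then $u\in\R^\C_+$ represents $\rho$ if and only if
\begin{equation}\label{eq:linear}
\sum_{C\in\C}u(C)\big[\rho_C(x,A)-\rho(x,A)\big]=0\qquad\text{for all }x\in A\in\A,
\end{equation}
and $T_A(u)>0$ for every menu $A$ on which $\rho$ is not uniform.
\end{lemma}

Suppose that an observer receives a payoff $\psi(x,A)\in\R$ when the DM is offered $A$ and chooses $x$. If every menu is first screened by the aspect $C$, the observer's total expected payoff changes by
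\[
\Gamma_\psi(C)=\sum_{A\in\A}\sum_{x\in A}\psi(x,A)\big[\rho_C(x,A)-\rho(x,A)\big].
\]

\begin{axiom}[No Profitable Elimination]\label{ax}
If $\Gamma_\psi(C)\ge0$ for all $C\in\C$, then every menu on which $\rho$ is not uniform is split by some $C$ with $\Gamma_\psi(C)=0$.
\end{axiom}

An EBA DM already screens by a randomly drawn aspect. If no screen hurts the observer, then none of the screens that the DM uses can help him. This requirement exhausts the empirical content of the model.

\begin{theorem}\label{thm:axiom}
A closed data set admits an EBA representation if and only if it satisfies No Profitable Elimination.
\end{theorem}

Theorem~\ref{thm:axiom} allows zero probabilities, ties, and duplicate alternatives. Like the theorem of \citet{MR90}, it follows from linear duality and quantifies over all payoff schemes. We next remove that quantifier.

\subsection*{A Characterization in Closed Form}

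For the rest of this section, $\rho$ is complete. For $x\in A$ and $U\subseteq A\setminus\{x\}$, the Block--Marschak polynomial of the menu $A$ is
\[
q_A(x,U)=\sum_{D\subseteq U}(-1)^{|U\setminus D|}\rho(x,A\setminus D).
\]
Under random utility, $q_A(x,U)$ is the probability that the members of $A$ ranked above $x$ are exactly those in $U$. In particular, $\omega(x,A)=q_A(x,A\setminus\{x\})$ is the revealed probability that $x$ is worst in $A$. The \emph{coverage function} of $u$ is
\[
W(A)=\sum_{C:\,C\cap A\ne\emptyset}u(C),
\]
the total weight of the aspects present in $A$. Note that $W(\{x\})=v_x$.

\begin{lemma}[Share Identity]\label{lem:share}
Real weights $u$ satisfy \eqref{eq:linear} at the menu $A$ if and only if, for all $x\in A$,
\begin{equation}\label{eq:share}
W(A)\,\rho(x,A)=\sum_{U\subseteq A\setminus\{x\}}q_A(x,U)\big[W(U\cup\{x\})-W(U)\big].
\end{equation}
\end{lemma}

In words, each aspect is credited to the best alternative that has it, and $\rho(x,A)$ is the expected share of $W(A)$ credited to $x$.

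The unknown $W(A)$ enters the right side of \eqref{eq:share} only through the term $U=A\setminus\{x\}$. For $|A|\ge2$, define two vectors in $\R^A$ by
\begin{align*}
s_A(x)&=\rho(x,A)-\omega(x,A),\\
r_A(x;W)&=\sum_{U\subsetneq A\setminus\{x\}}q_A(x,U)\big[W(U\cup\{x\})-W(U)\big]-\omega(x,A)\,W(A\setminus\{x\}).
\end{align*}
Then \eqref{eq:share} reads $W(A)\,s_A=r_A(W)$, and $r_A(W)$ involves $W$ only on proper subsets of $A$.

\begin{assumption}[Asymmetry]\label{as:asym}
$s_A\ne0$ for every menu $A$ with $|A|\ge2$.
\end{assumption}

Asymmetry asks that, in each menu, some alternative be best and worst with different probabilities. On pairs, it rules out exact ties. Under this assumption, any vector $v\in\R^X$ extends to a set function $W_v$ by
\begin{equation}\label{eq:rec}
W_v(\emptyset)=0,\qquad W_v(\{x\})=v_x,\qquad W_v(A)=\frac{s_A\cdot r_A(W_v)}{s_A\cdot s_A}\quad\text{for }|A|\ge2.
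\end{equation}
Define the associated weights and residuals by
\begin{equation}\label{eq:uv}
u_v(C)=-\sum_{D\subseteq C}(-1)^{|C\setminus D|}W_v(X\setminus D),\qquad e_A(v)=W_v(A)\,s_A-r_A(W_v).
\end{equation}
Both are linear in $v$. Let $Q$ be the symmetric $n\times n$ matrix with $v'Qv=\sum_{|A|\ge2}\|e_A(v)\|^2$. It depends only on $\rho$. Fix two alternatives with $\rho(x_1,\{x_0,x_1\})>1/2$, and let $J=X\setminus\{x_0,x_1\}$.

\begin{assumption}[Rank]\label{as:rank}
The submatrix $Q_{JJ}$ is nonsingular.
\end{assumption}

When both assumptions hold, the \emph{revealed values} $v^*$ and \emph{revealed weights} $u^*$ are
\[
v^*_{x_0}=0,\qquad v^*_{x_1}=1,\qquad v^*_J=-Q_{JJ}^{-1}Q_{Jx_1},\qquad u^*=u_{v^*}.
\]

\begin{theorem}\label{thm:closed}
Let $\rho$ be complete and satisfy Asymmetry.
\begin{enumerate}
\item The EBA representations of $\rho$ are exactly the vectors $u_v$ such that $Qv=0$, $u_v\ge0$, and $v$ has distinct coordinates.
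\item Suppose that Rank also holds. Then $\rho$ admits an EBA representation if and only if $Qv^*=0$, $u^*\ge0$, and $v^*$ has distinct coordinates. In that case, the representations are the positive multiples of $u^*$.
\end{enumerate}
\end{theorem}

Every object in (ii) is a rational function of the data. The inequalities $u^*\ge0$ play the role that nonnegativity of the Block--Marschak polynomials plays for random utility. The equalities $Qv^*=0$ say that $r_A(W_{v^*})$ is proportional to $s_A$ in every menu. These equalities already have force with three alternatives.

\begin{example}\label{ex:three}
Let $X=\{1,2,3\}$, and suppose that $\rho(i,\{i,j\})=2/3$ whenever $i<j$. On pairs, \eqref{eq:share} gives $W(\{i,j\})=2v_i-v_j$. Write $p=\rho(2,X)$. Then $s_X(2)=0$, and
\[
r_X(2;W)=pv_2+(\tfrac23-p)(v_1-v_2)+(\tfrac13-p)(2v_2-2v_3)-p(2v_1-v_3)=(\tfrac23-3p)(v_1-v_3).
\]
Since $v_1>v_3$ by \eqref{eq:pair}, EBA forces $p=2/9$. The data set with $\rho(\cdot,X)=(4/9,3/9,2/9)$ therefore has no EBA representation. Yet it is a random utility model, and it satisfies moderate stochastic transitivity and the multiplicative inequality $\rho(x,\{x,y,z\})\ge\rho(x,\{x,y\})\rho(x,\{x,z\})$.
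\end{example}

\section{Identification of Aspect Weights}\label{sec:id}

With three alternatives, the model has only four free parameters \citep{B03}, so the six weights are generically not identified up to scale. One more alternative is enough for the closed form to apply to almost all weights.

\begin{theorem}\label{thm:generic}
Let $n\ge4$. There is a nonzero polynomial $F$ on $\R^\C$ with the following property. If $u\ge0$ and $F(u)\ne0$, then $\rho^u$ satisfies Asymmetry and Rank, and $u$ is its only EBA representation up to scale. Rank continues to hold if the sum defining $Q$ is restricted to menus with at most four alternatives.
\end{theorem}

Thus small menus reveal the values up to a positive affine transformation. Given the values, \eqref{eq:rec} recovers $W(A)$ from choices in $A$ and its submenus. The main step of the proof is to exhibit one system on four alternatives with a unique solution up to scale. The obvious candidate, Luce's rule, does not work.

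\begin{proposition}\label{prop:luce}
Let $n\ge3$, $a\in\R^X_{++}$, and $\rho(x,A)=a_x/a(A)$, where $a(A)=\sum_{y\in A}a_y$. For every sufficiently small $\kappa\geq0$, the data set $\rho$ is represented by
\[
u(\{x\})=a_x-\kappa a_x^2\big(a(X)-a_x\big),\qquad u(\{x,y\})=\kappa a_xa_y(a_x+a_y),
\]
with zero weight on all larger sets.
\end{proposition}

So the exceptional set in Theorem~\ref{thm:generic} is nonempty for every $n$. Moreover, independence of irrelevant alternatives does not reveal that the alternatives have no aspects in common. It is equally consistent with every pair sharing an aspect.

\section{Limits of Testing}\label{sec:limits}

The classical implications of EBA on triples are local: each involves a fixed number of alternatives. Our conditions are not local, and this is unavoidable.

\begin{theorem}\label{thm:finite}
For every $n\ge5$, there is a complete data set on $n$ alternatives that is a random utility model, admits an EBA representation on every proper subset of $X$, and admits no EBA representation on $X$.
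\end{theorem}

If a necessary condition for EBA quantifies universally over at most $k$ alternatives and their menus, then the example with $n>k$ satisfies it. Hence EBA has no finite universal axiomatization in the sense of \citet{SS58}, even when random utility is assumed.

Finally, consider the problem of deciding whether a data set with rational probabilities admits an EBA representation. The class $\exists\R$ consists of the problems that reduce in polynomial time to the solvability of a system of polynomial equations and inequalities over the reals. It contains NP.

\begin{theorem}\label{thm:complexity}
The decision problem is
\begin{enumerate}
\item solvable in time polynomial in the size of the data set when the data set is complete;
\item NP-complete when the observed menus are all the pairs;
\item $\exists\R$-complete when the observed menus are an arbitrary list of pairs and triples.
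\end{enumerate}
\end{theorem}

Part (ii) concerns the model of \citet{R61}. Unless NP equals coNP, violations of that model cannot always be certified by short, efficiently checkable proofs. Part (iii) shows what is lost when the data are not closed. The probabilities in unobserved submenus become unknowns that multiply the weights, and these products can encode arbitrary polynomial equations.

\section{Conclusions}\label{sec:concl}

We have characterized the choice probabilities generated by elimination by aspects. A single axiom is necessary and sufficient on closed data sets. For generic weights on four or more alternatives, the weights are recovered from complete data by an explicit formula, and the model can be tested by checking equalities and signs. For the design of experiments, the results favor observing the submenus of every menu that is offered and including menus with four alternatives.

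\begin{thebibliography}{99}
\bibitem[Abrahamsen et~al.(2022)]{AAM22} Abrahamsen, M., A. Adamaszek, and T. Miltzow (2022). The art gallery problem is $\exists\R$-complete. \emph{Journal of the ACM} 69(1).
\bibitem[Avis and Deza(1991)]{AD91} Avis, D., and M. Deza (1991). The cut cone, $L^1$ embeddability, complexity, and multicommodity flows. \emph{Networks} 21, 595--617.
\bibitem[Batsell et~al.(2003)]{B03} Batsell, R. R., J. C. Polking, R. D. Cramer, and C. M. Miller (2003). Useful mathematical relationships embedded in Tversky's elimination by aspects model. \emph{Journal of Mathematical Psychology} 47, 538--544.
\bibitem[Block and Marschak(1960)]{BM60} Block, H. D., and J. Marschak (1960). Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}. Stanford University Press.
\bibitem[Debreu(1960)]{D60} Debreu, G. (1960). Review of \emph{Individual Choice Behavior}. \emph{American Economic Review} 50, 186--188.
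\bibitem[Deza and Laurent(1997)]{DL97} Deza, M., and M. Laurent (1997). \emph{Geometry of Cuts and Metrics}. Springer.
\bibitem[Falmagne(1978)]{F78} Falmagne, J.-C. (1978). A representation theorem for finite random scale systems. \emph{Journal of Mathematical Psychology} 18, 52--72.
\bibitem[Gul et~al.(2014)]{GNP14} Gul, F., P. Natenzon, and W. Pesendorfer (2014). Random choice as behavioral optimization. \emph{Econometrica} 82, 1873--1912.
\bibitem[He and Natenzon(2024)]{HN24} He, J., and P. Natenzon (2024). Moderate utility. \emph{American Economic Review: Insights} 6.
\bibitem[Kohli and Jedidi(2015)]{KJ15} Kohli, R., and K. Jedidi (2015). Error theory for elimination by aspects. \emph{Operations Research} 63.
\bibitem[Kovach and Tserenjigmid(2022)]{KT22} Kovach, M., and G. Tserenjigmid (2022). Behavioral foundations of nested stochastic choice and nested logit. \emph{Journal of Political Economy} 130.
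\bibitem[Luce(1959)]{L59} Luce, R. D. (1959). \emph{Individual Choice Behavior}. Wiley.
\bibitem[McFadden and Richter(1990)]{MR90} McFadden, D., and M. K. Richter (1990). Stochastic rationality and revealed stochastic preference. In \emph{Preferences, Uncertainty, and Optimality}. Westview Press.
\bibitem[Monderer(1992)]{M92} Monderer, D. (1992). The stochastic choice problem: A game-theoretic approach. \emph{Journal of Mathematical Psychology} 36, 547--554.
\bibitem[Park and Choi(2013)]{PC13} Park, S.-J., and S. Choi (2013). A theoretical note on the number of free parameters in the elimination-by-aspects model. \emph{Journal of Mathematical Psychology} 57.
\bibitem[Restle(1961)]{R61} Restle, F. (1961). \emph{Psychology of Judgment and Choice}. Wiley.
\bibitem[Sattath and Tversky(1976)]{ST76} Sattath, S., and A. Tversky (1976). Unite and conquer: A multiplicative inequality for choice probabilities. \emph{Econometrica} 44, 79--89.
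\bibitem[Scott and Suppes(1958)]{SS58} Scott, D., and P. Suppes (1958). Foundational aspects of theories of measurement. \emph{Journal of Symbolic Logic} 23, 113--128.
\bibitem[Tversky(1972a)]{T72a} Tversky, A. (1972a). Elimination by aspects: A theory of choice. \emph{Psychological Review} 79, 281--299.
\bibitem[Tversky(1972b)]{T72b} Tversky, A. (1972b). Choice by elimination. \emph{Journal of Mathematical Psychology} 9, 341--367.
\bibitem[Weber(1988)]{W88} Weber, R. J. (1988). Probabilistic values for games. In \emph{The Shapley Value}. Cambridge University Press.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

Write \eqref{eq:linear} as $M(\rho)u=0$, so that $\Gamma_\psi=M(\rho)'\psi$.

\subsection{Proof of Theorem~\ref{thm:axiom}}

Suppose that $u$ represents $\rho$ and that $\Gamma_\psi\ge0$. By Lemma~\ref{lem:linear}, $\sum_Cu(C)\Gamma_\psi(C)=\psi'M(\rho)u=0$, so $\Gamma_\psi$ vanishes on the support of $u$. By the same lemma, every menu on which $\rho$ is not uniform is split by an aspect in that support. Hence the axiom holds.

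Conversely, assume the axiom, and fix a menu $A$ on which $\rho$ is not uniform. We claim that
\begin{equation}\label{eq:lp}
M(\rho)u=0,\qquad T_A(u)=1,\qquad u\ge0
\end{equation}
has a solution. If not, Farkas' lemma gives $\psi$ and $c>0$ such that $\Gamma_\psi(C)\ge c$ when $C$ splits $A$, and $\Gamma_\psi(C)\ge0$ otherwise. This contradicts the axiom. Now add up one solution for each such menu, taking $u=0$ if there is no such menu. The sum satisfies the conditions of Lemma~\ref{lem:linear}. \qed

\subsection{Proof of Lemma~\ref{lem:share}}

M\"obius inversion of the definition of $q_A$ gives $\rho(x,B)=\sum_{U\subseteq A\setminus B}q_A(x,U)$ whenever $x\in B\subseteq A$. Therefore
\begin{align*}
\sum_{C\ni x}u(C)\rho(x,A\cap C)
&=\sum_{U\subseteq A\setminus\{x\}}q_A(x,U)\sum_{C:\,x\in C,\ C\cap U=\emptyset}u(C)\\
&=\sum_{U\subseteq A\setminus\{x\}}q_A(x,U)\big[W(U\cup\{x\})-W(U)\big].
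\end{align*}
The left side of \eqref{eq:linear} equals $\sum_{C\ni x}u(C)\rho(x,A\cap C)-W(A)\rho(x,A)$, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}

\begin{lemma}\label{lem:solutions}
Under Asymmetry, the real solutions of $M(\rho)u=0$ are exactly the vectors $u_v$ with $Qv=0$. The values of $u_v$ differ from $v$ by a constant. Adding a constant to $v$ changes neither $u_v$ nor $Qv$.
\end{lemma}

\begin{proof}
For the moment, allow a weight on the set $X$ as well. This weight does not affect \eqref{eq:linear}, it adds a constant to $W$ on nonempty sets, and the proof of Lemma~\ref{lem:share} still applies. We have $W(X)-W(X\setminus D)=\sum_{\emptyset\ne C\subseteq D}u(C)$. By M\"obius inversion, real weights on the nonempty sets correspond one to one to set functions with $W(\emptyset)=0$, and the weights are given by the first formula in \eqref{eq:uv}.

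By Lemma~\ref{lem:share}, the weights solve \eqref{eq:linear} if and only if $W(A)s_A=r_A(W)$ whenever $|A|\ge2$. Let $v_x=W(\{x\})$. Since $s_A\ne0$, induction on $|A|$ shows that these equations hold if and only if $W=W_v$ and $e_A(v)=0$ for all $A$. The last condition is equivalent to $Qv=0$, because $Q$ is positive semidefinite. Dropping the weight on $X$ gives the first two claims. A unit weight on $X$ alone is a solution with $v\equiv1$, which gives the third.
\end{proof}

\emph{Proof of (i).} Under Asymmetry, $\rho$ is not uniform on any pair. An aspect that splits a pair also splits every menu containing that pair. By Lemma~\ref{lem:linear}, a nonnegative solution $u$ is therefore a representation if and only if $T_{\{x,y\}}(u)>0$ for all pairs. On a pair, \eqref{eq:linear} gives $v_x-v_y=T_{\{x,y\}}(u)[2\rho(x,\{x,y\})-1]$. So the condition holds if and only if the values are distinct. Now apply Lemma~\ref{lem:solutions}.

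\emph{Proof of (ii).} Sufficiency follows from (i). For necessity, take $v$ as in (i). Then $v_{x_1}>v_{x_0}$ by \eqref{eq:pair}. Subtracting a constant from $v$ and multiplying by a positive number only rescales $u_v$, so we may assume that $v_{x_0}=0$ and $v_{x_1}=1$. The rows of $Qv=0$ indexed by $J$ then give $v=v^*$. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}

Equation \eqref{eq:eba} defines $\rho^u$ as a rational function of $u\in\R^\C$ wherever $T_A(u)\ne0$ for all $|A|\ge2$. At such points $M(\rho^u)u=0$, even if some weights are negative.

Let $\delta_C$ be the unit weight on $C$. For $B\subseteq X$, let
\[
\chi_B=\sum_{C\in\C,\ C\subseteq B}(-1)^{|C|}\delta_C.
\]
If $B\not\subseteq A$, then $\chi_B$ contributes nothing to $T_A$ or to the equations \eqref{eq:linear} for $A$. To see this, fix $y\in B\setminus A$ and pair each $C\subseteq B$ that splits $A$ with $C\triangle\{y\}$. The two sets have the same intersection with $A$ and opposite signs.

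\begin{lemma}\label{lem:four}
Let $X=\{1,2,3,4\}$. There is $u^\circ\in\R^\C$, with $T_A(u^\circ)\ne0$ for all $|A|\ge2$, such that $M(\rho^{u^\circ})$ has a one-dimensional kernel.
\end{lemma}

\begin{proof}
Define data on pairs and triples as follows. Let $\rho(i,\{i,j\})=2/3$ for $i<j$. On a triple $B=\{i,j,k\}$ with $i<j<k$, let
\[
\rho(\cdot,B)=\tfrac19(4+\ell_B,\ 2,\ 3-\ell_B),
\]
where $\ell_{124}=2$ and $\ell_{123}=\ell_{134}=\ell_{234}=0$. Then $\omega(\cdot,B)=\frac19(1+\ell_B,\,2,\,6-\ell_B)$.

Let $L\subseteq\R^\C$ be the space of solutions of \eqref{eq:linear} on pairs and triples. On each of these menus, $s_A$ equals $1/3$ at the lowest index. By Lemma~\ref{lem:share}, the coverage function of a member of $L$ is thus determined by its four values and $W(X)$. These coverage functions lie in a space of dimension at most five. That space contains the coverage function of a unit weight on $X$, which does not come from $\R^\C$. Hence $\dim L\le4$.

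For $h\in\R^3$ and $\tau\in\R$, define
\begin{align*}
u(h,\tau)={}&\sum_{k=1}^3h_k\big(2\delta_{\{1,\dots,k\}}+\delta_{\{k+1,\dots,4\}}\big)+\tau\chi_X\\
&-2h_1\chi_{123}+2(h_2+h_3)\chi_{124}-2(h_1+h_2)\chi_{134}-2h_2\chi_{234}.
\end{align*}
We check that $u(h,\tau)\in L$. For $i<j<k$, put $g=h_i+\dots+h_{j-1}$ and $g'=h_j+\dots+h_{k-1}$. On any pair $\{i,j\}$, we have $u(i\setminus j)=2g$ and $u(j\setminus i)=g$, as required. On the triple $B=\{i,j,k\}$, the coefficient of $\chi_B$ is $\theta=\ell_B(g+g')-2g$. The total weights of the aspects that intersect $B$ in each proper subset are
\[
\begin{array}{cccccc}
\{i\}&\{j\}&\{k\}&\{i,j\}&\{i,k\}&\{j,k\}\\ \hline
2g-\theta&-\theta&g'-\theta&2g'+\theta&\theta&g+\theta
\end{array}
\]
so $T_B=3(g+g')$. The equations for $i$ and $j$ are
\begin{align*}
2g-\theta+\tfrac23(2g'+2\theta)&=\tfrac13(4+\ell_B)(g+g'),\\
-\theta+\tfrac13(2g'+\theta)+\tfrac23(g+\theta)&=\tfrac23(g+g').
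\end{align*}
Both hold, and the equation for $k$ follows by summation.

Now let $\Phi(u)=\sum_{C\in\C}u(C)\rho(\cdot,C)\in\R^4$. Its coordinates sum to $T_X(u)$. The images under $9\Phi$ of the three vectors $2\delta_{\{1,\dots,k\}}+\delta_{\{k+1,\dots,4\}}$ are $(18,4,2,3)$, $(12,6,6,3)$, and $(8,4,6,9)$. Also, $\Phi(\chi_B)=-\omega(\cdot,B)$ for each triple $B$, and $9\Phi(\chi_X)=-(5,2,4,7)$. Therefore
\[
9\Phi(u(h,\tau))=
\begin{pmatrix}22&8&2&-5\\ 8&4&0&-2\\ 18&14&6&-4\\ 15&19&1&-7\end{pmatrix}
\begin{pmatrix}h_1\\h_2\\h_3\\ \tau\end{pmatrix}.
\]
The determinant of this matrix is $-576$. So the vectors $u(h,\tau)$ fill $L$, and $\Phi$ is injective on $L$.

Take $u^\circ=u((1,1,1),0)$. Then $T_A(u^\circ)>0$ on pairs and triples, and $T_X(u^\circ)=13$. Hence $\rho^{u^\circ}$ agrees with $\rho$ on pairs and triples, and $\rho^{u^\circ}(\cdot,X)=\Phi(u^\circ)/13$. Any $u$ in the kernel of $M(\rho^{u^\circ})$ lies in $L$ and satisfies $\Phi(u)=T_X(u)\Phi(u^\circ)/13$. By injectivity, $u$ is a multiple of $u^\circ$.
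\end{proof}

Return to general $n\ge4$. For a menu $A$ and $\emptyset\ne B\subsetneq A$, let $u_A(B)=\sum_{C:\,C\cap A=B}u(C)$. The map $u\mapsto u_A$ is linear and onto, and $\rho^u$ agrees with $\rho^{u_A}$ on the submenus of $A$. Consider three kinds of rational functions of $u$.
\begin{enumerate}
\item For each $A$ with $|A|\ge2$, the nonzero linear form $T_A(u)$.
\item For each such $A$, the function $s_A\cdot s_A$ computed from $\rho^u$. It is not identically zero. Indeed, number the alternatives and take $u=\sum_{k<n}\delta_{\{1,\dots,k\}}$. Then $\rho^u$ always selects the lowest index, and $s_A$ equals one there.
\item For each $A$ with $|A|=4$, a $13\times13$ minor of the matrix $M(\rho^{u_A})$, which has $14$ columns. By Lemma~\ref{lem:four}, we can choose a minor that is not identically zero.
\end{enumerate}
Let $F$ be the product of the numerators of these functions. Suppose that $u\ge0$ and $F(u)\ne0$, and let $w$ be the vector of values of $u$. Asymmetry holds by (ii), and $w_{x_1}\ne w_{x_0}$ by (i) and \eqref{eq:pair}.

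Suppose that $v_{x_0}=v_{x_1}=0$ and that $e_B(v)=0$ whenever $2\le|B|\le4$. Let $A$ be a four-element menu containing $x_0$ and $x_1$. Apply Lemma~\ref{lem:solutions} with $A$ in place of $X$. By (iii), the weights associated with $v|_A$ are a multiple of $u_A$. Hence $v_x=cw_x+c'$ on $A$ for some constants $c$ and $c'$. Since $v_{x_0}=v_{x_1}=0$, both constants vanish. Every alternative lies in such a menu, so $v=0$. Thus $Q_{JJ}$ is positive definite, even if only menus with at most four alternatives are used. Uniqueness follows from Theorem~\ref{thm:closed}. \qed

\subsection{Proof of Proposition~\ref{prop:luce}}

For small $\kappa\geq0$, the weights are nonnegative, and they are positive on singletons. For $x\in A$,
\begin{align*}
\sum_{C\ni x}\frac{u(C)}{a(A\cap C)}
&=1-\kappa a_x\sum_{y\ne x}a_y+\kappa\sum_{y\in A\setminus\{x\}}a_xa_y+\kappa\sum_{y\notin A}a_y(a_x+a_y)\\
&=1+\kappa\sum_{y\notin A}a_y^2.
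\end{align*}
This does not depend on $x$. Hence $\sum_{C\ni x}u(C)\rho(x,A\cap C)$ is proportional to $a_x$ on $A$. Its sum over $x\in A$ is $W(A)$, so it equals $W(A)\rho(x,A)$. This is \eqref{eq:linear}, and Lemma~\ref{lem:linear} applies. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}

We use the theorem of \citet{F78}: a complete data set is a random utility model if and only if $q_X(x,U)\ge0$ for all $x$ and $U$.

Take strictly positive weights $u$ with $F(u)\ne0$. Let $u_\tau=u-\tau\chi_X$ and $\rho_\tau=\rho^{u_\tau}$. On every menu other than $X$, $\rho_\tau$ agrees with $\rho^u$. So its restriction to each proper subset of $X$ has an EBA representation. Let $\tau^*$ be the smallest weight that $u$ puts on a set of even size. Then $u_{\tau^*}\ge0$, and its weights on singletons are positive.

Draw an infinite independent sequence of aspects with probabilities proportional to $u_{\tau^*}$. Rank $x$ above $y$ if the first aspect that splits $\{x,y\}$ contains $x$. The best member of a menu is the survivor of the elimination process, so this random ranking generates $\rho_{\tau^*}$ \citep[cf.][]{T72b}. Every ranking has positive probability, since the sequence can begin with the singletons in any order. Hence all the polynomials $q_X(x,U)$ of $\rho_{\tau^*}$ are positive. By continuity, they remain positive for $\tau$ slightly above $\tau^*$. For such $\tau$, $\rho_\tau$ is a data set with positive probabilities and is a random utility model.

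The vector $s_X$ of $\rho_\tau$ is a rational function of $\tau$ that is nonzero at $\tau=0$. We can therefore choose $\tau$ slightly above $\tau^*$ so that Asymmetry holds. Since $n\ge5$, the data on menus with at most four alternatives are unchanged, and Rank holds by Theorem~\ref{thm:generic}. So the kernel of $Q$ has dimension at most two. By Lemma~\ref{lem:solutions}, the kernel of $M(\rho_\tau)$ has dimension at most one, and hence it is spanned by $u_\tau$. But $u_\tau$ has both positive and negative coordinates. The only nonnegative solution is zero, which is not a representation because $\rho_\tau$ is not uniform on pairs. \qed

\subsection{Proof of Theorem~\ref{thm:complexity}}

\emph{Proof of (i).} It suffices to solve \eqref{eq:lp} for each menu on which $\rho$ is not uniform. There are fewer than $2^n$ such programs. Each has size polynomial in that of the data set, which has $n2^{n-1}$ entries.

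\medskip
\emph{Proof of (ii).} By Lemma~\ref{lem:linear} and rescaling, a representation exists if and only if a system with one equation and at most one inequality $T_{\{x,y\}}(u)\ge1$ per pair has a nonnegative solution. If it does, it has a solution with at most $n^2$ positive coordinates. The support of that solution is a certificate that can be checked by linear programming. So the problem is in NP.

For $S\subseteq\{1,\dots,m\}$, let $d_S(i,j)=1$ if $S$ contains exactly one of $i$ and $j$, and let $d_S(i,j)=0$ otherwise. The \emph{cut cone} is generated by these vectors in $\R^N$, where $N=\binom m2$. It is full-dimensional \citep{DL97}. Deciding whether a nonnegative integer vector $D$ belongs to it is NP-complete \citep{AD91}.

Given $D$, set $D_{ii}=0$ and $\Lambda=4N\cdot N!$. Take alternatives $1,\dots,m$ and $1',\dots,m'$. Let choice be uniform on pairs of unprimed alternatives and on pairs of primed alternatives. For all $i$ and $j$, let
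\[
\rho(j',\{i,j'\})=\frac{\Lambda D_{ij}+2}{2\Lambda D_{ij}+3}.
\]
This data set has size polynomial in that of $D$.

Suppose that $D=\sum_S\lambda_Sd_S$ with $\lambda\ge0$, where $S$ ranges over nonempty proper subsets. Put weight $\Lambda\lambda_S$ on $S\cup S'$ and on its complement. Put weight $2$ on the set of primed alternatives and weight $1$ on the set of unprimed alternatives. Then $u(j'\setminus i)=\Lambda D_{ij}+2$ and $u(i\setminus j')=\Lambda D_{ij}+1$, and values are constant within each group. So $u$ represents $\rho$.

Conversely, let $u$ represent $\rho$, and write $d(x,y)=T_{\{x,y\}}(u)$. This is a nonnegative combination of cut vectors, so it satisfies the triangle inequality. By \eqref{eq:pair}, values are constant within each group and are higher in the primed group. Rescale so that the difference is one. Then \eqref{eq:pair} gives $d(i,j')=2\Lambda D_{ij}+3$, and in particular $d(j,j')=3$. Hence
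\[
|d(i,j)-2\Lambda D_{ij}|\le6.
\]
Suppose that $D$ is not in the cut cone. Then it violates a facet inequality $f\cdot z\ge0$. By Cramer's rule, we can take the entries of $f$ to be minors of a $0$--$1$ matrix, so they are integers of absolute value at most $N!$. Thus $f\cdot D\le-1$. The restriction of $d$ to the unprimed alternatives is in the cone, so
\[
0\le f\cdot d\le-2\Lambda+6N\cdot N!<0,
\]
a contradiction.

\medskip
\emph{Proof of (iii).} Choice in a menu $A$ with $|A|\le3$ depends only on the at most six numbers $u_A(B)$. By Carath\'eodory's theorem, a representable data set with $k$ menus has a representation with at most $6k$ aspects. Their weights and $0$--$1$ membership indicators can be taken as real unknowns, and Definition~\ref{def:eba} becomes an existential formula of polynomial size. So the problem is in $\exists\R$.

For hardness, we use the following theorem of \citet{AAM22}. It is $\exists\R$-complete to decide whether a system of equations of the forms $\xi=1$, $\xi+\eta=\zeta$, and $\xi\eta=1$ has a solution with all variables in $[1/2,2]$. We encode the variables as values of alternatives.

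Write $y\subset x$ for the observation $\rho(x,\{x,y\})=1$. It means that $u(y\setminus x)=0<u(x\setminus y)$. For $c>1$, the observation $\rho(x,\{x,y\})=c/(c+1)$ means that $u(x\setminus y)=c\,u(y\setminus x)>0$, and it implies $v_x-v_y=(c-1)\,u(y\setminus x)$. The observation $\rho(x,\{x,y\})=1/2$ means that $v_x=v_y$. We call the last kind of observation a \emph{link}.

The alternatives will be partitioned into blocks, and every menu other than a link will lie inside a block. Suppose that each block has a representation and that linked values agree after a constant is added to each block. Then the whole data set has a representation: use disjoint aspects for different blocks, and shift the values by an aspect common to all members of a block. One block is a pair chosen with probabilities $1/3$ and $2/3$. We normalize values by a positive affine map so that its two members have values $0$ and $1$. Each variable or auxiliary quantity is the value of an alternative, and links copy it into the blocks that use it.

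\emph{Step 1: midpoints.} Take a block $\{x,y,z\}$ with $x\subset y$, $x\subset z$, and $\rho(z,\{y,z\})=2/3$. Then
\[
v_z-v_x=u(z\setminus x)\ge u(z\setminus y)=2(v_z-v_y),
\]
so $2v_y\ge v_x+v_z$. Any values $v_x<v_y<v_z$ that satisfy this inequality can be realized up to a constant. With $g=v_z-v_y$, put weights $g$, $2g$, and $v_y-v_x-g$ on $\{y\}$, $\{z\}$, and $\{y,z\}$.

Similarly, a block with $x\subset z$, $y\subset z$, and $\rho(y,\{x,y\})=2/3$ gives $v_z-v_y\ge u(x\setminus y)=v_y-v_x$, so $2v_y\le v_x+v_z$. To realize strictly increasing values that satisfy this inequality, let $g=v_y-v_x$ and put weights $g$, $2g$, and $v_z-v_y-g$ on $\{x,z\}$, $\{y,z\}$, and $\{z\}$. Using both blocks, we can require that the middle term of a strictly increasing triple be the midpoint of the other two.

\emph{Step 2: affine equations and bounds.} Midpoints generate any fixed integer from $0$ and $1$. The two inequality blocks, applied to $(-2,\xi,3)$ and $(0,\xi,4)$, impose $1/2\le\xi\le2$. Let $K$ be a fixed positive integer. To impose $\xi+\eta=\zeta$, require midpoints in the four triples
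\[
(\zeta,3K,p),\qquad(\eta,3K,p'),\qquad(\xi,p'',p),\qquad(0,p'',p').
\]
They force $\xi+6K-\zeta=6K-\eta$. Conversely, if $\xi+\eta=\zeta$ and these three numbers lie in $[-K,K]$, the four triples are strictly increasing and can be realized. Any fixed affine equation with rational coefficients splits into a fixed number of additions. In the intended solutions below, all quantities are bounded by an absolute constant, so one $K$ suffices.

\emph{Step 3: intersections.} Given $e$ and $f$ in a block, add two alternatives $t$ and $k$ to that block, with
\[
t\subset e,\qquad t\subset f,\qquad f\subset k,\qquad\rho(k,\{e,k\})=10/11,
\]
and impose $v_k-v_e=9(v_e-v_t)$ by Step 2. Since
\[
v_e-v_t=u(e\setminus t)\ge u(e\setminus f)\ge u(e\setminus k)=(v_k-v_e)/9,
\]
equality holds throughout. Thus, among the aspects with positive weight, $t$ has exactly those common to $e$ and $f$. We write $t=e\wedge f$. Conversely, these requirements can be met whenever $0<u(f\setminus e)<10\,u(e\setminus f)$. Give $t$ the common aspects. Give $k$ the aspects of $f$ and a new aspect of its own with weight $10\,u(e\setminus f)-u(f\setminus e)$.

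\emph{Step 4: inversion.} To impose $\xi\eta=1$, take a block with $\rho(\cdot,\{x,y,z\})=(4,7,4)/15$. Add $t=x\wedge y$, $t'=z\wedge y$, and $o=x\wedge z$, and require $o\subset y$. Then no weight falls on aspects whose intersection with $\{x,y,z\}$ is $\{x,z\}$. Let $\alpha,\beta,\gamma,\lambda,\mu$ be the total weights of the aspects whose intersections with $\{x,y,z\}$ are $\{x\},\{y\},\{z\},\{x,y\},\{y,z\}$, respectively. Put $\sigma=\beta+\mu$ and $T=\alpha+\lambda+\sigma+\gamma$. We have
\[
\alpha=v_x-v_t,\qquad\lambda=v_t-v_o,\qquad\sigma=v_y-v_t,\qquad\gamma=v_z-v_{t'}.
\]
With $\varepsilon=1/100$, Step 2 therefore lets us impose
\begin{equation}\label{eq:impose}
\alpha=1,\qquad\sigma=2+\varepsilon\xi,\qquad\tfrac4{15}T=\tfrac43+\varepsilon\eta,\qquad\lambda=1+\tfrac13\varepsilon\xi+3\varepsilon\eta+\varepsilon^2.
\end{equation}
The equations \eqref{eq:eba} for $x$ and $z$ in the triple are
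\begin{equation}\label{eq:triple}
\tfrac4{15}T=\alpha+\frac{\lambda\alpha}{\alpha+\sigma},\qquad
\tfrac4{15}T=\gamma+\frac{\mu\gamma}{\gamma+\lambda+\sigma-\mu}.
\end{equation}
Given \eqref{eq:impose}, the first equation says that $\lambda=(3+\varepsilon\xi)(\frac13+\varepsilon\eta)$. This is equivalent to $\xi\eta=1$.

Conversely, suppose that $\xi\eta=1$ with $\xi,\eta\in[1/2,2]$. Define $\alpha,\sigma,T,\lambda$ by \eqref{eq:impose}, and let $\gamma=T-\alpha-\lambda-\sigma$. Then $0.97<\gamma<1.01$, $1<\lambda<1.07$, $2<\sigma\le2.02$, and $4/3<\frac4{15}T<1.36$. The right side of the second equation in \eqref{eq:triple} is below $1.01$ at $\mu=0$ and above $1.8$ at $\mu=\sigma$. So some $\mu\in(0,\sigma)$ solves it, and the equation for $y$ follows by summation. All five weights are positive. For each of the three pairs used in Step 3, both $u(e\setminus f)$ and $u(f\setminus e)$ lie between $0.97$ and $3.1$, so the condition of that step holds. The block is therefore realizable.

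Each variable and each equation contributes a bounded number of pairs and triples. The resulting data set has an EBA representation if and only if the given system has a solution in $[1/2,2]$. \qed

\end{document}
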